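\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\db}{\bar\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Optimal size estimates for general inclusions in an isotropic Reissner-Mindlin plate}
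\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} We consider the problem of estimating the area of an elastic inclusion in an isotropic Reissner-Mindlin plate with Lipschitz boundary from the work done by one boundary load. The known upper estimates require the inclusion to be fat. We prove upper estimates for arbitrary measurable inclusions. They are of H\"older type away from the boundary, and of logarithmic type, with an explicit exponent, when the inclusion may reach the boundary. We also determine how these estimates, and the linear one for fat inclusions, depend on the frequency of the load. Examples show that all the estimates are optimal.

\medskip
\noindent\textbf{Mathematical Subject Classifications (2020):} 35R30, 35B60, 74K20, 74G75.

\medskip
\noindent\textbf{Key words:} inverse problems, elastic plates, size estimates, unique continuation, Carleman estimates.

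\section{Introduction}

A simple way of testing a plate for damage is to load its boundary and to compare the work done by the load with the value expected for a sound specimen. A single number cannot locate the damaged region, but it can bound its area. The damage is modelled as an \emph{inclusion}, that is, an unknown set $D$ where the elastic coefficients differ from those of the reference plate. Since little is known about $D$ in advance, one wants bounds that assume nothing about its shape.

Such \emph{size estimates} were developed for conductors in \cite{KSS,AR,ARS}, for elastic bodies in \cite{Ik,AMR}, and for Kirchhoff-Love plates in \cite{MRV07,MRV09}. The upper bound is linear in the work gap if $D$ is \emph{fat}, meaning that half of its area lies at a prescribed distance from $\partial D$. For general inclusions compactly contained in the body, H\"older bounds were derived in \cite{ARS,AMR,MRV09} from doubling inequalities and the theory of Muckenhoupt weights. See also \cite{KLW} for doubling inequalities for the Lam\'e system with rough coefficients.

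For thick plates, described by the Reissner-Mindlin model, Morassi, Rosset and Vessella \cite{MRV18} proved the linear estimate for fat inclusions in Lipschitz domains. Morassi and Rosset \cite{MR20} extended it to fat cavities and rigid inclusions. They pointed out that fatness could be removed if a doubling inequality were available. To our knowledge, no upper estimate without fatness has been obtained for this model. Here we remove the condition and find the optimal form of the resulting estimates.

Let us describe the problem. The rotation $\varphi_0$ and the deflection $w_0$ of the reference plate, with mid-surface $\Omega$, solve
\begin{equation}\label{RM}
\begin{cases}
\dv(S(\varphi_0+\nabla w_0))=0&\text{in }\Omega,\\
\dv(\PP\nabla\varphi_0)-S(\varphi_0+\nabla w_0)=0&\text{in }\Omega,\\
S(\varphi_0+\nabla w_0)\cdot n=\overline Q,\quad(\PP\nabla\varphi_0)n=\overline M&\text{on }\partial\Omega,
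\end{cases}
\end{equation}
where $S$ and $\PP$ are the shearing and bending tensors. The pair $(\varphi,w)$ solves the same problem with $S,\PP$ replaced in $D$ by unknown tensors $\widetilde S,\widetilde\PP$. The two works and their relative gap are
\begin{equation}\label{works}
W_0=\int_{\partial\Omega}\overline Qw_0+\overline M\cdot\varphi_0,\quad
W=\int_{\partial\Omega}\overline Qw+\overline M\cdot\varphi,\quad
\varepsilon=\frac{|W-W_0|}{W_0}.
\end{equation}
Let $\F$ bound the ratio of the $H^{-1/2}$ and $H^{-1}$ norms of the load, and let $\pi a$ be the opening of the interior cones allowed by the Lipschitz constant of $\partial\Omega$. Our main result, Theorem~\ref{main}, states that, in dimensionless form,
\begin{align*}
|D|&\le C\F^4\big(\log(2+1/\varepsilon)\big)^{-2a}&&\text{for every measurable }D\subset\Omega,\\
|D|&\le C\varepsilon^{\,c(d_0/\F^2)^{1/a}}&&\text{if }\dist(D,\partial\Omega)\ge d_0,\\
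|D|&\le \exp\big(C(\F^2/h_1)^{1/a}\big)\,\varepsilon&&\text{if $D$ is fat with parameter }h_1.
\end{align*}
None of these can be improved, except for the values of $c$ and $C$ (Theorem~\ref{opt}). The last one is the upper estimate of \cite{MRV18}, with the sharp constant in place of a non-explicit one. Our assumptions on the reference material are those of \cite{MRV18}. Unlike that paper, we do not require the shearing tensor to jump across the inclusion, and we assume nothing about the inner parallel sets of $\Omega$.

The proof rests on a sharp bound for the area of the set where the bending strain is small (Theorem~\ref{sub}). We write the equations as a first order system of Cauchy-Riemann type and prove a Carleman estimate for it, which we use with two families of weights having many poles. The first gives a local Remez inequality. The second counts the Whitney discs on which the solution is small.

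Several ingredients have a history. The Carleman estimate starts from the classical weighted identity for $\db$ (see \cite{Ho}), and weights with many poles were used by Donnelly and Fefferman \cite{DF}. A first order complex reduction of plane elasticity was used for unique continuation by Escauriaza \cite{Es}. Remez inequalities for scalar elliptic equations are due to Logunov and Malinnikova \cite{LM}; see Zhu \cite{Zh} for propagation of smallness for gradients in the plane. The role of the cone angle is analogous to its role in the integrability of positive superharmonic functions \cite{MS,Ai}. The way $\F$ is brought in, through inequality \eqref{freq} below, is taken from \cite{MRV18}.

The paper is organized as follows. Notation is fixed in Section 2 and the results are stated in Section 3. Section 4 contains the unique continuation estimates. Theorem~\ref{main} is proved in Section 5, Theorem~\ref{sub} in Section 6, and Theorem~\ref{opt} in Section 7.

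\section{Notation}

We write $B_r(x)$ for the open disc of centre $x$ and radius $r$, and $B_r=B_r(0)$. If $Q$ is a disc, $tQ$ is the concentric disc with $t$ times its radius. For $G\subset\R^2$ we set $G_t=\{x\in G:\dist(x,\partial G)>t\}$. The symmetric part of a matrix $A$ is $\widehat A$.

\begin{definition}
A bounded domain $\Omega\subset\R^2$ is of \emph{Lipschitz class with constants $\rho_0,M_0>0$} if each point of $\partial\Omega$ is the origin of Cartesian coordinates in which $\Omega$ coincides, within $(-\rho_0,\rho_0)\times(-M_0\rho_0,M_0\rho_0)$, with $\{x_2>\psi(x_1)\}$, where $\psi(0)=0$ and $\psi$ has Lipschitz constant at most $M_0$. We set
\begin{equation}\label{a}
a=\frac2\pi\arctan\frac1{M_0}\in(0,1),\qquad \varrho(x)=\dist(x,\partial\Omega).
\end{equation}
\end{definition}

Norms are made dimensionally homogeneous by means of $\rho_0$, as in \cite{MRV18}. We identify $\R^2$ with $\C$ and put
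\[
\partial=\tfrac12(\partial_1-i\partial_2),\quad\db=\tfrac12(\partial_1+i\partial_2),\quad\nabla^\perp=(-\partial_2,\partial_1),\quad\curl g=\partial_1g_2-\partial_2g_1 .
\]
Thus $2\partial g=\dv g+i\curl g$ for a vector field $g=g_1+ig_2$. The upper half-plane is $\Hp$. In the unit disc $\D$ we use
\[
d(\zeta)=1-|\zeta|^2,\qquad Q(\zeta)=B_{d(\zeta)/40}(\zeta).
\]
Cut-off functions are built from $\vartheta(t)=\min\{1,(2t-1)^+\}$.

\section{The inverse problem}

Let $\Omega$ be of Lipschitz class with constants $\rho_0,M_0$, with $\operatorname{diam}\Omega\le M_1\rho_0$. The reference plate has thickness $h$ and Lam\'e moduli satisfying
\begin{equation}\label{lame}
\mu\ge\alpha_0>0,\qquad2\mu+3\lambda\ge\gamma_0>0,\qquad\|\lambda\|_{C^{0,1}(\overline\Omega)}+\|\mu\|_{C^{0,1}(\overline\Omega)}\le\alpha_1 .
\end{equation}
Its tensors are $S=h\mu$ and $\PP A=B[(1-\nu)\widehat A+\nu(\operatorname{tr}A)I]$, where
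\[
\nu=\frac{\lambda}{2(\lambda+\mu)}\in\Big(-1,\frac12\Big),\qquad B=\frac{\mu h^3}{6(1-\nu)}.
\]
The load $(\overline Q,\overline M)\neq0$ belongs to $H^{-1/2}(\partial\Omega)$ and satisfies $\int_{\partial\Omega}\overline Q=0$ and $\int_{\partial\Omega}(\overline Qx-\overline M)=0$. We let $\F\ge1$ be any number such that
\begin{equation}\label{F}
\|\overline M\|_{H^{-1/2}}+\rho_0\|\overline Q\|_{H^{-1/2}}\le\F\big(\|\overline M\|_{H^{-1}}+\rho_0\|\overline Q\|_{H^{-1}}\big).
\end{equation}

The inclusion $D$ is any measurable subset of $\Omega$. The tensors $\widetilde S$ and $\widetilde\PP$ are measurable and possibly anisotropic; $\widetilde S$ is symmetric and $\widetilde\PP$ has the minor and major symmetries. We assume that, for some $\eta,\delta>0$, one of the following holds a.e.\ in $D$, in the sense of quadratic forms:
\begin{align}
(1+\eta)\PP\le\widetilde\PP\le\delta\PP,&\qquad S\le\widetilde S\le\delta S,\label{stiff}\\
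\delta\PP\le\widetilde\PP\le(1-\eta)\PP,&\qquad\delta S\le\widetilde S\le S.\label{soft}
\end{align}
Both equilibrium problems have a unique weak solution in $H^1$ with zero mean \cite[Proposition 5.2]{MRV17}, so \eqref{works} makes sense.

Unless otherwise stated, $c$ and $C$ denote positive constants that may change from line to line and depend only on $M_0$, $M_1$, $\alpha_0$, $\alpha_1$, $\gamma_0$, $\rho_0/h$, $\eta$ and $\delta$. They never depend on $D$, $\F$, $d_0$ or $h_1$.

\begin{theo}\label{main}
Under the above assumptions the following hold.
\begin{enumerate}[i)]
\item For every measurable $D\subset\Omega$,
\begin{equation}\label{log}
|D|\le C\rho_0^2\,\F^4\big(\log(2+1/\varepsilon)\big)^{-2a},
\end{equation}
the right hand side being $0$ if $\varepsilon=0$.
\item If $\dist(D,\partial\Omega)\ge d_0\rho_0>0$, then
\begin{equation}\label{hol}
c\rho_0^2\,d_0^2\,\varepsilon\le|D|\le C\rho_0^2\,\varepsilon^{\,c(d_0/\F^2)^{1/a}}.
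\end{equation}
\item If $|D_{h_1\rho_0}|\ge\frac12|D|$ for some $h_1>0$, then
\begin{equation}\label{fat}
|D|\le\rho_0^2\exp\big(C(\F^2/h_1)^{1/a}\big)\,\varepsilon .
\end{equation}
\end{enumerate}
\end{theo}

For a rectangular plate, for instance, one can take $M_0=1$, so that $2a=1$. The lower bound in \eqref{hol} is that of \cite{MRV18}, with the dependence on $d_0$ made explicit.

\begin{theo}\label{opt}
For every $M_0>0$ there is a convex domain $\Omega$, of Lipschitz class with constants $\rho_0,M_0$ for some $\rho_0$, with the following property. Let $\lambda,\mu$ be constant, $\widetilde\PP=2\PP$ and $\widetilde S=2S$. There are $c,C>0$, depending only on this plate, such that for all $\F\ge C$ and $0<R\le c$ the following hold.
\begin{enumerate}[i)]
\item There are a load satisfying \eqref{F}, a disc $B_{2R}(x)\subset\Omega$ and an integer $n\ge c(\F^2/R)^{1/a}$ such that
\begin{equation}\label{ex}
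0<\varepsilon\le Cr^2\Big(\frac r{2R}\Big)^{2n}\qquad\text{for }D=B_r(x),\quad0<r\le R .
\end{equation}
\item There are a load satisfying \eqref{F} and a disc $B_{2R}(x)\subset\Omega$ such that $|D|\le CR^2\varepsilon$ for $D=B_r(x)$, $0<r\le R$.
\end{enumerate}
\end{theo}

\begin{rem}
Theorem~\ref{opt} shows that every estimate in Theorem~\ref{main} is sharp. Take $r=R$ in \eqref{ex}. Then $\log(2+1/\varepsilon)\ge cn$, so that
\[
|D|=\pi R^2\ge c\F^4\big(\log(2+1/\varepsilon)\big)^{-2a}.
\]
The same disc is fat with $h_1\rho_0=R/4$, and $|D|\ge c\,4^n\varepsilon$. Thus \eqref{log} and \eqref{fat} are attained. Letting $r\to0$ with $d_0\rho_0=R$, we see that no H\"older exponent larger than $1/(n+1)\le C(d_0/\F^2)^{1/a}$ is possible in \eqref{hol}. Part ii) shows that the lower bound in \eqref{hol} is attained.

In these examples the shear strain vanishes, so a change of $S$ alone would give $W=W_0$. The jump of the bending tensor therefore cannot be dispensed with.
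\end{rem}

From now on, except in Section 7, we rescale lengths so that $\rho_0=1$.

\section{Unique continuation estimates}

Let $\kappa=\widehat\nabla\varphi_0$ and $\gamma=\varphi_0+\nabla w_0$ be the bending and shear strains of the reference plate. Fix $L\ge1$. Given an open set $O$ and a locally bounded function $V\ge0$, we say that $U=(u,v)\in H^1_{\rm loc}(O,\C\times\C^2)$ belongs to $\Sy(O,V)$ if
\begin{equation}\label{sys}
|\db u|\le V|U|,\qquad|\db v|\le L|\partial u|+V|U|\qquad\text{a.e. in }O.
\end{equation}
If $U\in\Sy(O,V)$ and $f$ is a conformal map into $O$, then $U\circ f$ satisfies \eqref{sys} with the same $L$ and with potential $|f'|\,V\circ f$.

\begin{lem}\label{red}
There is $L\le C$ such that $U=(u,v)$, defined by
\begin{equation}\label{U}
u=2\dv\varphi_0+i(1-\nu)\curl\varphi_0,\qquad v=(\partial\overline{\varphi_0},\overline\gamma),
\end{equation}
belongs to $\Sy(\Omega,L)$. Moreover $c|U|\le|\kappa|+|\gamma|+|\curl\varphi_0|\le C|U|$.
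\end{lem}

\begin{proof}
The coefficients are Lipschitz, so $\varphi_0,w_0\in H^2_{\rm loc}$. Using $\Delta\varphi_0=\nabla\dv\varphi_0+\nabla^\perp\curl\varphi_0$, the second equation in \eqref{RM} becomes
\begin{equation}\label{eq1}
\nabla\dv\varphi_0+\tfrac{1-\nu}2\nabla^\perp\curl\varphi_0=B^{-1}S\gamma+O(|\kappa|).
\end{equation}
In complex notation the left hand side is $\db u+i(\db\nu)\curl\varphi_0$. By the first equation in \eqref{RM} and by $\curl\gamma=\curl\varphi_0$, we also have
\begin{equation}\label{eq2}
2\db v_1=\partial(\dv\varphi_0-i\curl\varphi_0),\qquad2\db v_2=-\nabla\log S\cdot\gamma-i\curl\varphi_0 .
\end{equation}
The identity $|\kappa|^2=\frac12(\dv\varphi_0)^2+2|v_1|^2$ gives the last assertion. Then \eqref{eq1} gives $|\db u|\le C|U|$, and \eqref{eq2} gives $|\db v|\le C(|\nabla u|+|U|)\le C(|\partial u|+|U|)$.
\end{proof}

For compactly supported $g$ we have $\|\nabla g\|_{L^2}=2\|\db g\|_{L^2}$, and $\|\nabla g\|_{L^q}\le C_q\|\db g\|_{L^q}$ for $1<q<\infty$. Apply these with cut-offs, first to $u$ and then to $v$, and use the Sobolev embedding. For $U\in\Sy(O,V)$ with $V\le C$ we obtain
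\begin{equation}\label{reg}
\begin{gathered}
\int\chi^2|\nabla U|^2\le C\int(\chi^2+|\nabla\chi|^2)|U|^2,\\
\|U\|_{W^{1,q}(B_1)}\le C_q\|U\|_{L^2(B_2)}\quad(q<\infty),
\end{gathered}
\end{equation}
where $\chi$ is Lipschitz with compact support in $O$, and $B_2\subset O$ in the second inequality. In particular $U$ is locally H\"older continuous with every exponent less than one.

The next lemma is the basic tool. The auxiliary weight $\omega$ compensates for the term $\partial u$ in \eqref{sys}.

\begin{lem}[Carleman estimate]\label{carl}
Let $K=96L^2+24$ and $U\in\Sy(O,V)$. Let $\phi,\omega\in C^2(O)$ and $\Lambda\in C(O)$ be real functions such that $\omega\ge1$, $\Lambda\ge0$ and
\begin{equation}\label{cond}
\Delta\phi\ge\Lambda,\quad\Delta\big(\phi+\tfrac12\log\omega\big)\ge\Lambda,\quad|\nabla\phi|^2\le\omega\Lambda,\quad K\omega V^2\le\Lambda .
\end{equation}
Then, for every Lipschitz function $\chi\ge0$ with compact support in $O$,
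\[
\int\Lambda\chi^2|U|^2e^{2\phi}\le K(L+1)^2\int\omega|\nabla\chi|^2|U|^2e^{2\phi}.
\]
\end{lem}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(e^{2\phi}dx)$. For compactly supported $g\in H^1$, integration by parts gives
\begin{equation}\label{id}
\|\db g\|^2=\|\partial g+2g\,\partial\phi\|^2+\frac12\int\Delta\phi\,|g|^2e^{2\phi}.
\end{equation}
Put $H=V\chi|U|+(L+1)|\nabla\chi||U|$. Then $|\db(\chi u)|\le H$ and $|\db(\chi v)|\le L|\partial(\chi u)|+H$. Set
\[
I_u=\|(\omega\Lambda)^{1/2}\chi u\|^2,\qquad I_v=\|\Lambda^{1/2}\chi v\|^2,\qquad Y=\|\omega^{1/2}H\|^2 .
\]
Identity \eqref{id} with the weight $\phi+\frac12\log\omega$ gives $I_u\le2Y$. With the weight $\phi$ it gives
\[
\|\partial(\chi u)\|^2\le2\|\db(\chi u)\|^2+2\big\||\nabla\phi|\chi u\big\|^2\le6Y,
\]
and then $I_v\le2\|\db(\chi v)\|^2\le(24L^2+4)Y$. Thus $I_u+I_v\le KY/4$. By the last condition in \eqref{cond},
\[
Y\le\frac2K(I_u+I_v)+2(L+1)^2\big\|\omega^{1/2}|\nabla\chi|U\big\|^2 .
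\]
The claim follows by absorption.
\end{proof}

\begin{prop}[Remez inequality]\label{remez}
There are $V_0,c,C>0$, depending only on $L$, with the following property. If $U\in\Sy(B_{10},V_0)$, $\int_{B_{10}}|U|^2\le1$ and $\int_{B_1}|U|^2\ge e^{-N}$ with $N\ge1$, then
\[
|\{z\in B_1:|U(z)|\le e^{-t}\}|\le Ce^{-ct/N}\qquad\text{for all }t>0 .
\]
\end{prop}

\begin{proof}
Let $r=e^{-t}$ and $Z=\{z\in\overline{B_1}:|U|\le r\}$. We may assume $r\le1/2$ and $|Z|>0$. The projection of $Z$ on the real axis is compact and has length at least $|Z|/2$. Hence, for any $n\ge1$, there are $z_1,\dots,z_n\in Z$ with $|z_j-z_k|\ge|j-k||Z|/(2n)$. If $z_j$ is the nearest of these points to $z$, then $|z-z_k|\ge|z_j-z_k|/2$ for all $k$, and so
\begin{equation}\label{prod}
\prod_{k\ne j}|z-z_k|\ge\Big(\frac{|Z|}{4n}\Big)^{n-1}(j-1)!\,(n-j)!\ge(c|Z|)^n .
\end{equation}
The function $\phi_*(\rho)=\frac14(\rho/10-\log\rho)$ is decreasing on $(0,10]$. In $O=B_9\setminus\{z_1,\dots,z_n\}$ we put
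\[
\phi=\sum_j\phi_*(|z-z_j|),\qquad\Sigma=\sum_j\frac1{|z-z_j|},\qquad\Lambda=\frac\Sigma{40},\qquad\omega=10\Sigma .
\]
Then $\Delta\phi=\Lambda$, $|\nabla\phi|\le\Sigma/4$ and $\omega\ge n$. Also $\log\omega$ is subharmonic, being the logarithm of a sum of exponentials of harmonic functions. So \eqref{cond} holds with $V_0=(400K)^{-1/2}$.

We apply Lemma~\ref{carl} with
\[
\chi=\min\big\{\vartheta(9-|z|),\ \vartheta(|z-z_1|/r),\dots,\vartheta(|z-z_n|/r)\big\}.
\]
In $B_1$ we have $\Lambda e^{2\phi}\ge cn\,e^{2n\phi_*(2)}$, while $\omega e^{2\phi}\le Cn\,e^{2n\phi_*(7)}$ for $|z|\ge8$. The rest of the support of $\nabla\chi$ lies in the set where $r/2\le\min_j|z-z_j|\le r$. This set has area at most $\pi nr^2$, and on it, by \eqref{reg} and \eqref{prod},
\[
|U|\le Cr^{7/8},\quad|\nabla\chi|\le\frac2r,\quad\omega\le\frac{20n}r,\quad e^{2\phi}\le r^{-1/2}\Big(\frac C{|Z|}\Big)^{n/2}.
\]
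The discs $B_r(z_j)$ contribute at most $Cnr^2$ to $\int_{B_1}|U|^2$. Altogether,
\[
e^{-N}\le\int_{B_1}|U|^2\le Ce^{-cn}+(C/|Z|)^{n/2}r^{1/4}.
\]
Take $n=\lceil C'N\rceil$, with $C'$ so large that the first term on the right is at most $e^{-N}/2$. Then $|Z|\le Cr^{1/(2n)}$.
\end{proof}

The next estimate propagates smallness from several discs at once, up to the boundary. For its application it is essential that the power of $n$ be less than $1/2$.

\begin{prop}\label{disc}
There are $V_1,C>0$, depending only on $L$ and $a$, with the following property. Let $f$ be univalent in $\D$, let $dm=|f'|^2dx$, and let $U\in\Sy(\D,V_1d^{a-1})$ satisfy $\int_\D|U|^2dm\le1$. Given $\zeta_1,\dots,\zeta_n\in\D$, set
\[
q_j=|1-\overline{\zeta_j}\zeta|,\qquad p_j=\frac{d(\zeta_j)\,d}{q_j^2},\qquad p=\sum_{j=1}^np_j,\qquad X=\bigcup_{j=1}^nQ(\zeta_j).
\]
Then, for every $\tau>0$,
\begin{equation}\label{glob}
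\int_\D e^{\tau p/2}|U|^2dm\le e^{Cn^{1/3}}+C\int_Xe^{C\tau p}|U|^2dm .
\end{equation}
\end{prop}

\begin{proof}
Recall that $d/2\le q_j\le2$ and $1-p_j=|\zeta-\zeta_j|^2/q_j^2$. In particular $d|\nabla p_j|+d^2|\nabla^2p_j|\le Cp_j$, and $1-p_j\ge c$ outside $\frac13Q(\zeta_j)$.

Put $y_j=d^2|\zeta_j|^2/q_j^2$. We have $\partial\db\log d=-d^{-2}$ and
\[
2d\re\frac{\overline{\zeta_j}\zeta}{1-\overline{\zeta_j}\zeta}=p_j+y_j-d .
\]
For $g=d^\alpha q_j^{-2\beta}$, the formula $\Delta g/(4g)=\partial\db\log g+|\partial\log g|^2$ then gives
\[
\frac{d^2\Delta g}{4g}=\alpha(\alpha-1)-\alpha(\alpha-\beta)d-\alpha\beta p_j-\beta(\alpha-\beta)y_j .
\]
Choosing $(\alpha,\beta)=(1,1-\frac a2)$, $(1+a,1)$ and $(\frac34,\frac34)$, we obtain
\begin{align*}
-d^2\Delta(p_jq_j^a)&\ge a\,p_jq_j^a\,(d+p_j+y_j),\\
d^2\Delta(p_jd^a)&\ge p_jd^a\,\big(4a-8(d+p_j+y_j)\big),\\
-d^2\Delta(p_j^{3/4})&\ge\tfrac34p_j^{3/4}.
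\end{align*}
Define
\[
\Phi_j=-\log(1-p_j)-\tfrac14p_jq_j^a+\tfrac a{64}p_jd^a .
\]
The first term is harmonic for $\zeta\neq\zeta_j$, and $d^a\le2q_j^a\le4$. Hence, outside $\frac13Q(\zeta_j)$,
\[
d^2\Delta\Phi_j\ge\tfrac{a^2}{16}p_jd^a,\qquad\tfrac12p_j\le\Phi_j\le Cp_j,\qquad d|\nabla\Phi_j|\le Cp_j .
\]
Let $s=\tau p$ and $\sigma=n^{-1/4}\sum_j(\tau p_j)^{3/4}$, so that $n^{-1/4}s^{3/4}\le\sigma\le s^{3/4}$. With constants $A\ge1$ and $K_1\ge2$ to be chosen, set $s_0=An^{1/3}$ and
\begin{gather*}
O=\{s>s_0\}\setminus\bigcup_j\overline{\tfrac13Q(\zeta_j)},\qquad
\phi=\tau\sum_j\Phi_j-\frac\sigma4+\log(d|f'|),\\
\omega=\frac{K_1s^2}{1+sd^a},\qquad\Lambda=\frac{a^2}{16}\,\frac{1+sd^a}{d^2}.
\end{gather*}
In $O$ we have $s\ge1$, $\omega\ge1$, $\sigma\ge A^{3/4}$ and
\[
d^2\Delta\phi\ge\tfrac{a^2}{16}sd^a+\tfrac3{16}\sigma-4,\qquad d|\nabla\phi|\le Cs,\qquad d^2|\Delta\log\omega|\le C .
\]
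The second inequality uses Koebe's bound $d|f''/f'|\le6$. The third holds because both $g=s$ and $g=1+sd^a$ satisfy $d|\nabla g|+d^2|\nabla^2g|\le Cg$. These constants do not depend on $n,\tau,A,K_1$.

The first two conditions in \eqref{cond} thus hold for $A$ large. The third holds for $K_1$ large, since $\omega\Lambda=K_1a^2s^2/(16d^2)$. The fourth then holds for $V_1$ small, since
\[
\omega\,(V_1d^{a-1})^2\le K_1V_1^2\,(1+sd^a)\,d^{-2}.
\]

Let $\chi$ be the minimum of $\vartheta(s/(4s_0))$ and of the $n$ functions $\vartheta(40|\zeta-\zeta_j|/d(\zeta_j))$. It has compact support in $O$, equals $1$ outside $X'=\{s\le4s_0\}\cup X$, and satisfies $d|\nabla\chi|\le C$. In $O$,
\[
d^2|f'|^2e^{s/2}\le e^{2\phi}\le d^2|f'|^2e^{Cs}.
\]
Lemma~\ref{carl} therefore gives
\[
\int_{\D\setminus X'}e^{s/2}|U|^2dm\le C\int_{X'}e^{Cs}|U|^2dm .
\]
Adding $\int_{X'}e^{s/2}|U|^2dm$ to both sides, we obtain \eqref{glob}.
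\end{proof}

Multiplying the load by a constant changes neither $\varepsilon$ nor \eqref{F}. In Sections 5 and 6 we therefore assume that the function \eqref{U} satisfies
\begin{equation}\label{norm}
\int_\Omega|U|^2=1 .
\end{equation}
Our main unique continuation result is the following. Its proof is given in Section 6.

\begin{theo}[Sublevel sets of the bending strain]\label{sub}
Assume \eqref{norm}. For all $t>0$ and $0<d_0\le M_1$,
\begin{align}
|\{x\in\Omega:|\kappa|\le e^{-t}\}|&\le C\F^4t^{-2a},\label{sub1}\\
|\{x\in\Omega:|\kappa|\le e^{-t},\ \varrho\ge d_0\}|&\le C\exp\big(-ct(d_0/\F^2)^{1/a}\big).\label{sub2}
\end{align}
\end{theo}

\section{Proof of Theorem \ref{main}}

The following lemma is a variant of the energy inequalities of \cite{KSS,Ik,MRV18}. We include the proof because $\widetilde S=S$ is allowed here.

\begin{lem}[Energy Lemma]\label{energy}
If \eqref{stiff} or \eqref{soft} holds, then
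\[
\frac\eta{1+\eta}\int_D\PP\kappa\cdot\kappa\le|W-W_0|\le\max\Big\{\delta-1,\frac1\delta-1\Big\}\int_D\big(\PP\kappa\cdot\kappa+S|\gamma|^2\big).
\]
\end{lem}

\begin{proof}
Let $\mathcal C_0=\operatorname{diag}(\PP,S)$ act on pairs formed by a symmetric matrix and a vector. Let $\mathcal C_1$ be the corresponding operator for the plate with the inclusion, and let $E_0=(\kappa,\gamma)$. By the weak formulations, $W_0=\int_\Omega\mathcal C_0E_0\cdot E_0$ and
\begin{equation}\label{var}
W=\max_E\int_\Omega\big(2\,\mathcal C_0E_0\cdot E-\mathcal C_1E\cdot E\big),
\end{equation}
where $E$ ranges over the strains of all $H^1$ pairs. Taking $E=E_0$ gives a lower bound for $W$, and maximizing the integrand pointwise gives an upper bound:
\[
\int_D(\mathcal C_0-\mathcal C_1)E_0\cdot E_0\le W-W_0\le\int_D(\mathcal C_0\mathcal C_1^{-1}\mathcal C_0-\mathcal C_0)E_0\cdot E_0 .
\]
The claim follows from \eqref{stiff} or \eqref{soft}, since inversion reverses the order of positive operators.
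\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The generalized Korn inequality \cite[Theorem 4.3]{MRV17} states that $\|\nabla\varphi_0\|_{L^2}\le C(\|\kappa\|_{L^2}+\|\gamma\|_{L^2})$. With \eqref{norm} it gives $c\le W_0\le C$. By Lemma~\ref{energy},
\begin{equation}\label{en}
c\int_D|\kappa|^2\le\varepsilon\le C\int_D|U|^2 .
\end{equation}
By \eqref{reg} and scaling, $|U|\le C/\varrho$ in $\Omega$. This proves the lower bound in \eqref{hol}.

For the upper bounds we may assume $|D|>0$, so that $d_0,h_1\le M_1$. By \eqref{en} and Chebyshev's inequality,
\[
|D|\le|D\cap\{|\kappa|\le e^{-t}\}|+Ce^{2t}\varepsilon\qquad\text{for all }t>0 .
\]
If $\varepsilon=0$, letting $t\to\infty$ in \eqref{sub1} would give $|D|=0$. If $0<\varepsilon<1/2$, we take $t=\frac14\log(1/\varepsilon)$. Then \eqref{sub1} gives \eqref{log}, and \eqref{sub2} gives the upper bound in \eqref{hol}. For $\varepsilon\ge1/2$ both follow from $|D|\le|\Omega|$.

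To prove \eqref{fat}, take $t=C_1(\F^2/h_1)^{1/a}$, with $C_1$ so large that the right hand side of \eqref{sub1} is at most $\pi h_1^2/2$. For every $x\in D_{h_1}$ the disc $B_{h_1}(x)$ lies in $D$, and the mean of $|\kappa|^2$ over it is at least $e^{-2t}/2$. Integrating in $x$ and using Fubini's theorem,
\[
\int_D|\kappa|^2\ge\tfrac12e^{-2t}|D_{h_1}|\ge\tfrac14e^{-2t}|D| .
\]
Together with \eqref{en}, this gives \eqref{fat}.
\end{proof}

\begin{rem}
The upper bounds use only the first inequality in \eqref{en}, so their constants do not depend on $\delta$. They also hold for the cavities and rigid inclusions of \cite{MR20}. For a cavity, \eqref{var} holds with $\mathcal C_1=0$ in $D$. For a rigid inclusion, it holds with $E$ constrained to vanish in $D$. In both cases the argument above gives $\int_D\mathcal C_0E_0\cdot E_0\le|W-W_0|$.
\end{rem}

\section{Proof of Theorem \ref{sub}}

We need two lemmas. The first provides conformal charts, and is the source of the exponent $a$. The constants $L,V_0,V_1$ are those of Section 4.

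\begin{lem}\label{charts}
There are at most $C$ univalent maps $f:\D\to\Omega$, and open sets $\Omega^f\subset f(\D)$ covering $\Omega$, such that
\begin{enumerate}[i)]
\item $L|f'|\le\min\{V_0,V_1\}\,d^{a-1}$ in $\D$, and $|f'(0)|\ge c$;
\item $|f(A)|\le C|A|^a$ for every measurable $A\subset\D$;
\item $\varrho(f(\zeta))\le Cd(\zeta)^a$ whenever $f(\zeta)\in\Omega^f$.
\end{enumerate}
\end{lem}

\begin{proof}
Take local coordinates at a point of $\partial\Omega$, and extend $\psi$ to $\R$ with the same Lipschitz constant. Let $\Psi$ map $\Hp$ conformally onto $\{x_2>\psi(x_1)\}$, with $\Psi(\infty)=\infty$. By a theorem of Kenig \cite{Ke} (see also \cite[Theorem 1.9]{JK}), $\Psi$ extends to a homeomorphism of the closures and
\[
|\arg\Psi'|\le\arctan M_0=(1-a)\pi/2 .
\]
After a translation of the variable, $\Psi(0)=0$. Write $\Psi'=bg^{1-a}$, where $b=|\Psi'(i)|$. Both $g$ and $1/g$ have nonnegative real part, and $|g(i)|=1$. By the Schwarz lemma,
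\begin{equation}\label{g}
c\im\xi\le|g(\xi)|\le C/\im\xi\qquad(\xi\in\Hp\cap B_5),
\end{equation}
and $|g(it)|\ge c/t$ for $t\ge1$. Thus $t|\Psi'(it)|$ takes all positive values, and after a dilation of the variable we may prescribe $b$. It will be a small constant.

Integrating \eqref{g} along vertical and horizontal segments gives
\begin{equation}\label{Psi}
|\Psi(\xi)|\le Cb,\qquad|\Psi(\xi)-\Psi(\re\xi)|\le Cb(\im\xi)^a\qquad(\xi\in\Hp\cap B_4).
\end{equation}
For $b$ small, therefore, $\Psi(\Hp\cap B_4)\subset\Omega$ and $\Psi([-4,4])\subset\partial\Omega$.

Next let $\xi=Re^{i\theta}\in\Hp$ with $R\ge1$. Since $\re\Psi'\ge c|\Psi'|$, Jensen's inequality gives
\[
|\Psi(\xi)|\ge cb\int_0^1|g(te^{i\theta})|^{1-a}dt\ge cb\exp\Big(-\Big|\int_0^{e^{i\theta}}\log g(z)\,dz\Big|\Big)\ge cb .
\]
For the last step, move the path of integration to the polygon $0,\ i,\ i+\cos\theta,\ e^{i\theta}$, on which $|\log g(z)|\le C+|\log\im z|$. It follows that $\Psi(\Hp\cap B_1)\supset\Omega\cap B_{cb}$.

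Fix a smooth Jordan domain $T$ with $\Hp\cap B_2\subset T\subset\Hp\cap B_4$, and a conformal map $k$ of $\D$ onto $T$ with $k(0)=i$. By Kellogg's theorem \cite{Po}, $c\le|k'|\le C$. Set $f=\Psi\circ k$ and $\Omega^f=\Psi(\Hp\cap B_1)$. If $|k(\zeta)|<1$, then $\im k(\zeta)=\dist(k(\zeta),\partial T)\le Cd(\zeta)$, so iii) follows from \eqref{Psi}.

The function $G=g\circ k$ has nonnegative real part, $|G(0)|=1$, and $|f'|\le Cb|G|^{1-a}$. By the Herglotz formula,
\[
|G(\zeta)|\le1+2\int_{\partial\D}\frac{d\pi_G(\xi)}{|\xi-\zeta|}
\]
for a measure $\pi_G$ of mass at most one. Thus $|G|\le C/d$, which gives i) for $b$ small. Also $\int_A|G|\le C|A|^{1/2}$ for all $A\subset\D$, whence $|\{|G|>t\}|\le Ct^{-2}$. Consequently
\[
|f(A)|\le C\int_0^\infty t^{1-2a}\min\{|A|,t^{-2}\}\,dt\le C|A|^a .
\]

At most $C$ such charts cover a strip $\{\varrho<c\}$. The rest of $\Omega$ is covered by charts $f(\zeta)=x+c'\zeta$, with $c'$ small and $\Omega^f=f(B_{1/2})$. For these, i)--iii) are immediate.
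\end{proof}

The second lemma shows that, outside a small set, smallness of $\kappa$ forces smallness of all the components of $U$.

\begin{lem}\label{comp}
For $0<r<1$ we have $|\{|\kappa|\le r,\ |U|>Cr^c\}|\le Cr^c$.
\end{lem}

\begin{proof}
Let $(Y,J)$ be either $(\kappa,S\gamma)$ or $(\gamma,\curl\varphi_0)$. In both cases $J=\dv T$ with $|T|\le C|Y|$: take $T=\PP\kappa$ or $T=(\gamma_2,-\gamma_1)$. By \eqref{reg} and \eqref{norm},
\[
\|Y\|+\|\varrho\nabla J\|\le C,
\]
where $\|\cdot\|$ now denotes the norm of $L^2(\Omega)$. We claim that, for every compactly supported $\xi\in W^{1,4}(\Omega)$ with $\xi\ge0$,
\begin{equation}\label{cac}
\|\xi\nabla Y\|\le C\big(\|\xi J\|+\|\xi Y\|+\||\nabla\xi|Y\|\big).
\end{equation}
For $Y=\gamma$, this follows from the second identity in \eqref{eq2} and from $\|\nabla(\xi v_2)\|=2\|\db(\xi v_2)\|$.

For $Y=\kappa$, multiply \eqref{eq1} by $\frac2{1-\nu}\nabla(\xi^2\dv\varphi_0)$ and integrate. The term containing $\nabla^\perp\curl\varphi_0$ vanishes, so $\|\xi\nabla\dv\varphi_0\|$ is bounded by the right hand side of \eqref{cac}. By \eqref{eq1} the same is true of $\|\xi\nabla\curl\varphi_0\|$. By \eqref{eq2} it is then true of $\|\xi\db v_1\|$, and hence of $\|\xi\nabla v_1\|$. Since $\kappa$ is a linear function of $\dv\varphi_0$ and $v_1$ with constant coefficients, \eqref{cac} follows.

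Now take $\xi=(\varrho-1/j)^+(r^2+|Y|^2)^{-\beta/4}$, with $j\ge1$ and $\beta\in(0,1)$. Then
\[
\xi|Y|\le C(1+|Y|),\quad\xi^2|Y|\le C\varrho(1+|Y|),\quad|\nabla\xi||Y|\le C(1+|Y|)+\beta\xi|\nabla Y| .
\]
For $\beta$ small, \eqref{cac} gives $\|\xi\nabla Y\|\le C(1+\|\xi J\|)$, and therefore $\||\nabla\xi|Y\|\le C+C\beta\|\xi J\|$. Integrating by parts,
\begin{align*}
\|\xi J\|^2=-\int_\Omega T\cdot\nabla(\xi^2J)&\le C\int_\Omega\xi^2|Y||\nabla J|+C\|\xi J\|\,\||\nabla\xi|Y\|\\
&\le C+C\|\xi J\|+C\beta\|\xi J\|^2 .
\end{align*}
Fixing $\beta$ small, we get $\|\xi J\|\le C$. Letting $j\to\infty$, we find
\[
\int_{\{|Y|\le r\}}\varrho^2|J|^2\le Cr^\beta .
\]
Since $|\{\varrho\le t\}|\le Ct$, every measurable $A\subset\Omega$ satisfies $|A|\le C(\int_A\varrho^2)^{1/3}$. Hence
\[
|\{|Y|\le r,\ |J|>r^{\beta/4}\}|\le Cr^{\beta/6}.
\]
Apply this to the first pair, and then to the second pair with $r$ replaced by $Cr^{\beta/4}$. The last assertion of Lemma~\ref{red} completes the proof.
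\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Put $\NN=\F^{2/a}$. For each chart $f$ let $U_f=U\circ f$ and $dm=|f'|^2dx$. Proposition~\ref{disc} applies to $U_f$. For a disc $Q\subset\D$ define
\[
N_f(Q)=1-\log\int_Q|U_f|^2dm\in[1,\infty].
\]

\emph{Step 1: $\min_fN_f(Q(0))\le C\NN$.} Let $N$ be a finite number with $1\le N\le\min_fN_f(Q(0))$. Use \eqref{glob} with $n=1$ and $\zeta_1=0$, so that $p=d$, and with $\tau=cN$. We get $\int_\D e^{cNd}|U_f|^2dm\le C$, and hence $\int_\D d^{2a}|U_f|^2dm\le CN^{-2a}$. By Lemma~\ref{charts} iii),
\begin{equation}\label{decay}
\|\varrho U\|_{L^2(\Omega)}\le CN^{-a}.
\end{equation}

Write $\Upsilon=(\varphi_0,w_0)$ and $\ell=(\overline Q,\overline M)$. We use three known inequalities:
\begin{gather*}
\|\Upsilon\|_{H^1(\Omega)}\le C\|\ell\|_{H^{-1/2}(\partial\Omega)},\qquad
\|\ell\|_{H^{-1}(\partial\Omega)}\le C\|\Upsilon\|_{L^2(\partial\Omega)},\\
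\|\Upsilon\|_{L^2(\partial\Omega)}^2\le C\|\Upsilon\|_{L^2(\Omega)}\|\Upsilon\|_{H^1(\Omega)}.
\end{gather*}
They are, respectively, \cite[Proposition 5.2]{MRV17}, \cite[Proposition 6.1]{MRV18}, and the trace inequality \cite[Theorem 1.5.1.10]{Gr}. Together with \eqref{F} they give, as in \cite{MRV18},
\begin{equation}\label{freq}
\|\Upsilon\|_{H^1(\Omega)}\le C\F^2\|\Upsilon\|_{L^2(\Omega)}.
\end{equation}
On a Lipschitz domain, functions with zero mean satisfy the improved Poincar\'e inequality $\|g\|_{L^2}\le C\|\varrho\nabla g\|_{L^2}$ \cite{BS,Hu}. Applying it to $\varphi_0$, and then to $w_0$ with $\nabla w_0=\gamma-\varphi_0$, we get $\|\Upsilon\|_{L^2}\le C\|\varrho U\|_{L^2}$. By \eqref{norm}, \eqref{freq} and \eqref{decay},
\[
1\le C\|\Upsilon\|_{H^1(\Omega)}\le C\F^2N^{-a}.
\]
Thus $N\le C\NN$.

\emph{Step 2: $N_f(Q(0))\le C\NN$ for every $f$.} By Koebe's theorems and Lemma~\ref{charts} i), there is a constant $r\ge c$ such that $Lr\le V_0$ and
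\[
B_r(f(0))\subset f(Q(0))\subset\Omega_{10r}\qquad\text{for all }f .
\]
We may also assume that $\Omega_{10r}$ is connected \cite[Proposition 5.5]{ARRV}. By Step 1, there is $x\in\Omega_{10r}$ with $\int_{B_r(x)}|U|^2\ge e^{-C\NN}$.

If $|y-x|\le r$, then $|B_r(x)\cap B_r(y)|\ge r^2$. Proposition~\ref{remez}, applied to $rU(x+r\,\cdot)$, shows that $|U|\ge e^{-C'\NN}$ on at least half of this intersection. So $\int_{B_r(y)}|U|^2\ge e^{-C''\NN}$. Each point $f(0)$ is reached from $x$ by at most $C$ such steps within $\Omega_{10r}$, and the claim follows.

\emph{Step 3: counting the discs where $U_f$ is small.} Fix $f$. By Vitali's lemma, $\D$ is covered by countably many discs $Q(\zeta)$ such that the discs $\frac15Q(\zeta)$ are disjoint. Such a disc is of generation $k\ge0$ if $2^{-k-1}<d(\zeta)\le2^{-k}$. Label the finitely many discs of generation $k$ as $Q_{k,1},Q_{k,2},\dots$, so that $N_{k,n}=N_f(Q_{k,n})$ is nonincreasing in $n$. We claim that
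\begin{equation}\label{count}
N_{k,n}\le C\NN\,2^kn^{-2/3}.
\end{equation}

Let $\zeta_1,\dots,\zeta_n$ be the centres of $Q_{k,1},\dots,Q_{k,n}$. They are $c2^{-k}$-separated and lie within $2^{-k}$ of $\partial\D$. Moreover
\[
q_j(\zeta)\ge\max\{|\zeta-\zeta_j|,\ d(\zeta)/2,\ 2^{-k-2}\}.
\]
So at most $C2^kR$ indices satisfy $q_j(\zeta)\le R$, and summing over dyadic $R$ gives $\sum_jq_j^{-2}\le C2^k/d$. Thus $p\le C$ in $\D$. On the other hand, $p\ge cn2^{-k}$ in $Q(0)$.

Take a finite $N$ with $1\le N\le N_{k,n}$, so that $\int_X|U_f|^2dm\le ne^{1-N}$. Use \eqref{glob} with $\tau=cN$, and restrict the left hand side to $Q(0)$. By Step 2,
\[
\exp\big(cNn2^{-k}-C\NN\big)\le e^{Cn^{1/3}}+Cn .
\]
Hence $N\le C2^k(\NN+n^{1/3})/n$, which proves \eqref{count}.

\emph{Step 4: sublevel sets of $U$.} Let $Q_{k,n}=B_r(\zeta)$. In $10Q_{k,n}$ we have $d\ge d(\zeta)/2$, and $|f'|$ is comparable to $|f'(\zeta)|$ by Koebe's theorem. Consider $\widetilde U=b\,U_f(\zeta+r\,\cdot)$ with $b=cr|f'(\zeta)|$. By Lemma~\ref{charts} i), for a suitable $c$ we have $b\le1$, $\widetilde U\in\Sy(B_{10},V_0)$ and
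\[
\int_{B_{10}}|\widetilde U|^2\le1,\qquad\int_{B_1}|\widetilde U|^2\ge e^{-CN_{k,n}}.
\]
Let $A_t=\{\zeta\in\D:|U_f|\le e^{-t}\}$ and $x_k=\NN2^k/t$. Proposition~\ref{remez} and \eqref{count} give
\begin{equation}\label{loc}
|A_t\cap Q_{k,n}|\le C|Q_{k,n}|\exp\big(-cn^{2/3}/x_k\big).
\end{equation}
For all $x>0$ we have $\sum_{n\ge1}\exp(-cn^{2/3}/x)\le C\min\{x^{3/2},x^3\}$. Also $|Q_{k,n}|\le C(\NN/t)^2x_k^{-2}$. Therefore
\[
|A_t|\le C\Big(\frac\NN t\Big)^2\sum_{k\ge0}\min\{x_k^{-1/2},x_k\}\le C\Big(\frac\NN t\Big)^2 .
\]
By Lemma~\ref{charts} ii), $|f(A_t)|\le C(\NN/t)^{2a}=C\F^4t^{-2a}$. Summing over the charts gives \eqref{sub1} with $U$ in place of $\kappa$.

If $f(\zeta)\in\Omega^f$ and $\varrho(f(\zeta))\ge d_0$, then $d(\zeta)\ge cd_0^{1/a}$. So only the generations with $2^k\le Cd_0^{-1/a}$ meet the set of such points. Since $\sum|Q_{k,n}|\le25\pi$, by \eqref{loc} the part of $A_t$ in these generations has area at most $C\exp(-ctd_0^{1/a}/\NN)$. Lemma~\ref{charts} ii) now gives \eqref{sub2} with $U$ in place of $\kappa$.

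\emph{Step 5: from $U$ to $\kappa$.} Both estimates are trivial for $t\le C$. For larger $t$, Lemma~\ref{comp} shows that $\{|\kappa|\le e^{-t}\}$ is contained in $\{|U|\le e^{-ct}\}$, up to a set of area $Ce^{-ct}$. Since $\F\ge1$ and $d_0\le M_1$, this error is absorbed by the right hand sides of \eqref{sub1} and \eqref{sub2}.
\end{proof}

\section{Proof of Theorem \ref{opt}}

In this section constants depend only on the fixed plate. Let $\Omega$ be the rhombus with vertices $0$, $1$ and $\frac12\pm\frac i2\tan\frac{\pi a}2$, with the last two corners smoothly and symmetrically rounded. The corners at $0$ and $1$ have opening $\pi a$, and $\cot(\pi a/2)=M_0$. Using the bisectors as $x_2$-axes near these corners, we see that $\Omega$ is of Lipschitz class with constants $\rho_0,M_0$ for small $\rho_0$.

\begin{proof}[Proof of Theorem \ref{opt}]
Let $g$ be holomorphic in $\Omega$ and continuous in $\overline\Omega$. Choose $H$ with $H''=g$, and set $w_0=\re H$, $\varphi_0=-\nabla w_0$. Then $\gamma=0$, $|\kappa|=\sqrt2\,|g|$ and $\dv(\PP\nabla\varphi_0)=-B\nabla\Delta w_0=0$. So $(\varphi_0,w_0)$ solves \eqref{RM} with the load
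\[
\overline Q=0,\qquad\overline M=-B(1-\nu)(gn)^*,
\]
where the normal $n$ is read as a complex number and $^*$ denotes conjugation. The compatibility conditions follow from the equations. By Lemma~\ref{energy} and the weak formulation,
\begin{equation}\label{gg}
c\,\frac{\int_D|g|^2}{\int_\Omega|g|^2}\le\varepsilon\le C\,\frac{\int_D|g|^2}{\int_\Omega|g|^2},\qquad
\|\overline M\|_{H^{-1/2}}\le C\|g\|_{L^2(\Omega)} .
\end{equation}
Suppose that, for some $l\in(0,1]$,
\begin{equation}\label{near}
|g-1|\le\tfrac12\qquad\text{in }\overline\Omega\cap B_{cl}(1).
\end{equation}
Test $\overline M$ against $\chi n^*$, where $\chi$ is a bump function of height one on a boundary segment of length comparable to $l$ in this disc. The pairing has modulus at least $cl$, and the test function has $H^1$ norm at most $Cl^{-1/2}$. Hence
\begin{equation}\label{low}
\|\overline M\|_{H^{-1}}\ge cl^{3/2}.
\end{equation}
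For $R$ small, let $x=2R/\sin(\pi a/2)$, so that $B_{2R}(x)\subset\Omega$.

i) Let $\Xi$ map $\Omega$ conformally onto the right half-plane, with $\Xi(1)=0$, $\Xi(0)=\infty$ and $\Xi>0$ on $(0,1)$. By Schwarz reflection in the variables $(1-z)^{1/a}$ and $z^{1/a}$, we have $|\Xi(z)|\le C|1-z|^{1/a}$ near $1$ and $\Xi(x)\ge cR^{-1/a}$. The function
\[
b(z)=\frac{\Xi(x)-\Xi(z)}{\Xi(x)+\Xi(z)}
\]
maps $\Omega$ onto $\D$, is continuous in $\overline\Omega$, and vanishes at $x$. Near $1$ it satisfies $|b-1|\le C(R|1-z|)^{1/a}$. For $l\in(0,1]$ put
\[
n=\big\lceil(Rl)^{-1/a}\big\rceil,\qquad g(z)=b(z)^n\Big(1+\frac{1-z}l\Big)^{-2}.
\]
Since $|b^n-1|\le n|b-1|$, condition \eqref{near} holds. Together with $|b|\le1$ and $\re(1-z)>0$ in $\Omega$, this gives $cl\le\|g\|_{L^2(\Omega)}\le Cl$. By \eqref{gg} and \eqref{low}, the load satisfies \eqref{F} as soon as $\F\ge C_1l^{-1/2}$. For $\F\ge C_1$ we choose $l=(C_1/\F)^2$, so that $n\ge c(\F^2/R)^{1/a}$.

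By the Schwarz lemma in $B_{2R}(x)$, we have $|b|\le r/(2R)$ in $D=B_r(x)$. Hence $|g|\le Cl^2(r/2R)^n$ in $D$, and \eqref{ex} follows from \eqref{gg}.

ii) Take $g(z)=1+R^{-1}(1+z/R)^{-2}$. Since $\re z>0$ in $\Omega$, we have $\|g\|_{L^2(\Omega)}\le C$. For $R$ small, \eqref{near} holds with $l=1$, so \eqref{F} holds for $\F\ge C$. Finally, $|g|\ge c/R$ in $B_R(x)$, and \eqref{gg} gives $\varepsilon\ge c|D|/R^2$.
\end{proof}

\end{document}
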